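\documentclass[a4paper,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\vec{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gram}{Gram}

\title{Stars, universal completability, and\\ vector colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An assignment of vectors to the vertices of a graph is \emph{universally completable} if the norms of the vectors and their inner products along edges determine all remaining inner products. Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis proved that for $n\ge 2r+1$ the least eigenvalue frameworks of the Kneser graph $K_{n:r}$ and the $q$-Kneser graph $qK_{n:r}$ have this property, and deduced that these graphs are uniquely vector colorable. We give a simpler proof, which computes the inner products directly and needs no general criterion for universal completability. Its key step uses the fact that the vertices through a fixed point form an independent set. The proof covers sets and subspaces at once and includes the required facts about the least eigenspace. We also show that $qK_{2r:r}$ is not uniquely vector colorable for $r\ge2$, as the same authors conjectured.
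\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{tensegrity graph} is a graph $G$ in which each edge is labelled as a \emph{bar}, a \emph{cable} or a \emph{strut}. A \emph{framework} $G(\p)$ places a vector $p_i\in\R^d$ at each vertex $i$, and $\gram(\p)$ is the matrix of the inner products $\ip{p_i}{p_j}$. The framework $G(\p)$ \emph{dominates} a framework $G(\uu)$, of any dimension, if $\gram(\uu)-\gram(\p)$ is
\begin{itemize}
\item[$(i)$] zero on the diagonal and on bars;
\item[$(ii)$] nonnegative on cables;
\item[$(iii)$] nonpositive on struts.
\end{itemize}
If these conditions force $\gram(\uu)=\gram(\p)$, then $G(\p)$ is \emph{universally completable}.

This notion is due to Laurent and Varvitsiotis~\cite{LV}. Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis~\cite{GRRSV} studied it for frameworks built from the least eigenspace of a graph without cables. The result they call their main theorem says that such a framework for the $q$-Kneser graph $qK_{n:r}$ is universally completable when $n\ge 2r+1$. The same holds for the Kneser graph $K_{n:r}$, and it follows that both graphs are uniquely vector colorable \cite[Theorems 3.17, 3.18 and 4.7]{GRRSV}.

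Our purpose is to give a simpler proof of this theorem. A dominated framework has the form $u_S=\sum_{x\in S}v_x$, with one vector $v_x$ for each point $x$, so it is enough to find the mixed inner products $\ip{v_x}{u_T}$. For $x\notin T$ they come from a double count. For $x\in T$ no further counting is needed: the eigenvalue equation expresses $u_T$ through the neighbors of $T$, and none of these contains~$x$.

The whole proof is in Section~\ref{sec:kneser}. In Section~\ref{sec:colorings} we deduce unique vector colorability and show that it fails for $qK_{2r:r}$. Section~\ref{sec:general} is not used for these results. It gives brief proofs of the general characterizations in~\cite{GRRSV}, which our argument bypasses.

\subsection{Relation to earlier work}\label{sec:earlier}

The proof in~\cite{GRRSV} has three parts. First, a factorization lemma is used to parametrize the dominated frameworks by symmetric matrices $R$, which leads to a criterion for universal completability (Lemma~2.2 and Theorems 2.3, 2.5 and~3.4 there). Second, the least eigenspace of $qK_{n:r}$ is quoted from the literature. Third, two linear spans attached to a subspace $F$ are shown to be equal (Lemma~3.15 there). This equality is applied three times, with $F$ the zero subspace, a vertex and a point, to obtain $R=0$.

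We keep two ideas from that proof. One is the trace inequality that confines a dominated framework to the least eigenspace, which goes back to Connelly~\cite{C82} and to~\cite{LV}. The other is the choice of an auxiliary subspace of dimension $r+1$ skew to a vertex. The matrix $R$, the factorization lemma, the criterion and the two families of spans are all dispensed with. A single double count remains of the third part, and the observation above about $x\in T$ replaces the rest.

We prove what we need about the spectrum, but claim no novelty for it. The eigenvalues are found in Lov\'asz~\cite{Lov} for sets and in Delsarte~\cite{Del} for subspaces; see also~\cite{LW}. Our derivation uses the expansion of disjointness in terms of inclusion, as in Frankl and Wilson~\cite{FW}.

Two recent papers treat related questions. Bhardwaj and Narayanan~\cite{BN} show that the Max-Cut relaxation of $K_{n:2}$ has a unique optimum for $n\ge5$, which implies the theorem for that graph. Within the least eigenspace they use only the norm constraints. These cannot suffice in general, since for $2K_{5:2}$ they are $155$ equations in $465$ unknowns. Ciardo, Hebbeker, Joubert, Krei{\ss} and Mottet~\cite{CHJKM}, in work on quantum homomorphisms to Kneser, $q$-Kneser and other graphs, study the matrices that vanish on edges and have their rows and columns in the span of the stars defined below.

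\section{Universal completability of Kneser frameworks}\label{sec:kneser}

\subsection{Basic definitions and notation}

{\em Linear algebra.} The \emph{framework matrix} of a framework has the vectors of the framework as its rows. We abbreviate positive semidefinite to psd. If $Z$ is psd, then $\tr(Q\tp ZQ)\ge0$ for every real matrix $Q$ of suitable size, with equality only if $ZQ=0$.

\medskip
\noindent{\em Sets and subspaces.} Let $q$ be a prime power or $1$, and put $[k]:=1+q+\dots+q^{k-1}$, with $[0]:=0$. For a prime power $q$, let $V:=\mathbb F_q^n$. For $q=1$, let $V$ be a set of size $n$, and read ``subspace'', ``dimension'', ``span'' and $\mathrm{GL}(V)$ as subset, cardinality, union and the symmetric group of $V$.

A \emph{$k$-space} is a subspace of dimension $k$, and a \emph{point} is a $1$-space. We write $x\in F$ if the point $x$ lies in the subspace $F$. A $k$-space contains $[k]$ points, and two subspaces are \emph{skew} if they share no point. The $q$-binomial theorem (the ordinary one if $q=1$) states that
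\[
\sum_{J\subseteq K}q^{\binom{\dim J}{2}}z^{\dim J}=\prod_{j=0}^{\dim K-1}(1+q^jz),
\]
where $J$ runs over the subspaces of $K$. Taking $z=-1$ and $\mu_j:=(-1)^jq^{\binom j2}$ gives
\begin{equation}\label{eq:mobius}
\sum_{J\subseteq K}\mu_{\dim J}=
\begin{cases}1,&\text{if }\dim K=0,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\medskip
\noindent{\em Kneser graphs.} Fix $r\ge1$ and $n\ge 2r$. In this section and the next, $G$ is the graph on the $r$-spaces of $V$ in which $S\sim T$ when $S$ and $T$ are skew. It is $K_{n:r}$ if $q=1$ and $qK_{n:r}$ otherwise. The \emph{star} of a point is the set of vertices containing it, and it is an independent set. For a subspace $F$, let $\chi_F$ be the indicator vector of the vertices containing $F$. Let $M$ be the adjacency matrix of $G$ divided by its valency, so that $(Mf)(T)$ is the average of $f$ over the neighbors of $T$. Put
\[
\theta:=\frac{[r]}{[n]-[r]}.
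\]

Let $\one_S\in\R^{[n]}$ be the indicator vector of the points of $S$, and let $\one:=\one_V$. Up to a global scalar, the framework considered in~\cite{GRRSV} is
\begin{equation}\label{eq:p}
p_S:=\one_S-\frac{[r]}{[n]}\,\one,\qquad\text{for which}\qquad
\ip{p_S}{p_T}=[\dim(S\cap T)]-\frac{[r]^2}{[n]}.
\end{equation}
These vectors all have the same length. Once they are scaled to unit length, their inner product on every edge is $-\theta$.

\subsection{The least eigenspace}

We begin with the classical description of the least eigenspace, in the form that we need.

\begin{lemma}\label{lem:eig}
Let $n\ge2r+1$. Then $M+\theta I$ is psd, and every vector in its kernel is a linear combination of the vectors $\chi_x$, where $x$ is a point.
\end{lemma}

\begin{proof}
Let $T$ be a vertex and $F$ an $i$-space, where $0\le i\le r$. Then $(M\chi_F)(T)$ is the proportion of neighbors of $T$ that contain $F$. This is zero unless $F$ is skew to $T$, in which case it is
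\[
\pi_i:=\prod_{j=0}^{i-1}\frac{[r]-[j]}{[n]-[r+j]}.
\]
Indeed, the denominator counts the ordered $i$-tuples of points that span an $i$-space skew to $T$, the numerator counts those lying in a given neighbor of $T$, and the stabilizer of $T$ in $\mathrm{GL}(V)$ is transitive on the tuples. By \eqref{eq:mobius} with $K=F\cap T$, we obtain
\begin{equation}\label{eq:triangular}
M\chi_F=\pi_i\sum_{J\subseteq F}\mu_{\dim J}\,\chi_J.
\end{equation}

Let $L_i$ be the span of the $\chi_F$ with $\dim F\le i$, so that $L_{-1}=\{0\}$ and $L_r$ is the whole space. With $\lambda_i:=\pi_i\mu_i$, equation \eqref{eq:triangular} gives $(M-\lambda_iI)L_i\subseteq L_{i-1}$. Suppose that $Mf=\lambda f$ with $f\ne0$, and take the least $i$ with $f\in L_i$. Then $(\lambda-\lambda_i)f\in L_{i-1}$, so $\lambda=\lambda_i$. Now $\lambda_0=1$, $\lambda_1=-\theta$, and
\begin{equation}\label{eq:ratio}
\frac{|\lambda_{j+1}|}{|\lambda_j|}=\frac{q^j([r]-[j])}{[n]-[r+j]}
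=\frac{[r-j]}{q^{r-j}\,[n-r-j]}<1\qquad(0\le j<r).
\end{equation}
Hence $\lambda\ge-\theta$, with equality only if $i=1$. Finally, $L_1$ is spanned by the $\chi_x$ alone, because their sum is a nonzero constant vector.
\end{proof}

\subsection{The main theorem}

We can now compute the Gram matrix of an arbitrary dominated framework.

\begin{theorem}\label{thm:main}
Let $n\ge2r+1$, and let unit vectors $u_S$ be assigned to the vertices of $G$ so that $\ip{u_S}{u_T}\le-\theta$ whenever $S\sim T$. Then, for all vertices $S$ and $T$,
\begin{equation}\label{eq:gram}
\ip{u_S}{u_T}=(1+\theta)\frac{[\dim(S\cap T)]}{[r]}-\theta .
\end{equation}
In particular, the framework \eqref{eq:p} of $K_{n:r}$ or $qK_{n:r}$ is universally completable, however the edges are divided into bars and struts.
\end{theorem}

\begin{proof}
Let $Q$ be the framework matrix of $\uu$. In the identity
\begin{equation}\label{eq:trace}
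\tr\big(Q\tp(M+\theta I)Q\big)=\sum_{S,T}M_{ST}\big(\ip{u_S}{u_T}+\theta\big),
\end{equation}
the left side is nonnegative by Lemma~\ref{lem:eig}, and no term on the right is positive. So $\ip{u_S}{u_T}=-\theta$ on every edge, and $MQ=-\theta Q$. Applying the lemma to the columns of $Q$, we find vectors $v_x$ such that $u_S=\sum_{x\in S}v_x$ for all $S$. We claim that
\begin{equation}\label{eq:mixed}
\ip{v_x}{u_T}=
\begin{cases}-\theta/[r],&\text{if }x\notin T,\\ 1/[r],&\text{if }x\in T.\end{cases}
\end{equation}

Suppose that $x\notin T$. Since $n\ge2r+1$, some $(r+1)$-space $U$ contains $x$ and is skew to $T$. Every $r$-space $S\subseteq U$ is a neighbor of $T$, so the function $g(y):=\ip{v_y}{u_T}+\theta/[r]$ satisfies $\sum_{y\in S}g(y)=0$. A point of $U$ lies in $[r]$ of these $r$-spaces, and two distinct points lie together in $[r-1]$ of them. Adding the equations over all $S\subseteq U$, and then over those containing $x$, gives
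\[
[r]\sum_{y\in U}g(y)=0,\qquad
\big([r]-[r-1]\big)g(x)+[r-1]\sum_{y\in U}g(y)=0.
\]
Thus $g(x)=0$, which is the first case of \eqref{eq:mixed}.

Suppose that $x\in T$. No neighbor of $T$ contains $x$, so $MQ=-\theta Q$ and the first case give
\[
-\theta\,\ip{v_x}{u_T}=\sum_{S\sim T}M_{TS}\,\ip{v_x}{u_S}=-\frac{\theta}{[r]}.
\]
This is the second case. Summing \eqref{eq:mixed} over $x\in S$ proves \eqref{eq:gram}.

For the last assertion, scale \eqref{eq:p} to unit length. Both this framework and any framework it dominates satisfy the hypothesis, so both have the Gram matrix~\eqref{eq:gram}.
\end{proof}

\section{Vector colorings}\label{sec:colorings}

\subsection{Uniqueness for $n\ge 2r+1$}

Following Karger, Motwani and Sudan~\cite{KMS}, unit vectors $u_i$ on the vertices of a graph form a \emph{vector $t$-coloring}, where $t\ge2$, if $\ip{u_i}{u_j}\le-1/(t-1)$ on every edge. The coloring is \emph{strict} if equality always holds, and \emph{optimal} if $t$ is as small as possible. The graph is \emph{uniquely vector colorable} if all optimal vector colorings have the same Gram matrix.

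\begin{corollary}
For $n\ge2r+1$, the graphs $K_{n:r}$ and $qK_{n:r}$ are uniquely vector colorable.
\end{corollary}

\begin{proof}
Scaled to unit length, \eqref{eq:p} is a strict vector coloring with inner product $-\theta$ on the edges. So every optimal vector coloring satisfies the hypothesis of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The case $n=2r$}

For $r\ge2$ the graph $K_{2r:r}$ is a matching with several edges, so it is not uniquely vector colorable. The same conclusion for $2K_{4:2}$ was reached by computer in~\cite{GRRSV}, and it was conjectured for the graphs $qK_{2r:r}$ in~\cite{UVC2}. When $n=2r$, the vertices inside a hyperplane also form an independent set. Such sets are used together with stars in ordinary colorings of $qK_{2r:r}$ (see~\cite{BBS}), and the same combination proves the conjecture.

\begin{proposition}
If $q$ is a prime power and $r\ge2$, then $qK_{2r:r}$ is not uniquely vector colorable.
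\end{proposition}

\begin{proof}
Here $\theta=q^{-r}$. Since $q\ge2$, inequality \eqref{eq:ratio} still holds, and $M+\theta I$ is psd. By \eqref{eq:trace}, any unit vectors with inner product $-\theta$ on all edges form an optimal vector coloring. One such coloring comes from \eqref{eq:p}, and it gives distinct vertices distinct vectors. We construct another that does not.

Fix a point $z$, and let $\mathcal H$ be the set of the $q^{2r-1}$ hyperplanes of $V$ that miss $z$. A vertex that misses $z$ lies in $q^{r-1}$ of them. Take orthonormal vectors $e_z$ and $e_H$ for $H\in\mathcal H$, put $\gamma:=q^{(1-r)/2}$, and define
\[
w_S:=\begin{cases}e_z,&\text{if }z\in S,\\[2pt]
\gamma\sum_{H\in\mathcal H,\ H\supseteq S}e_H,&\text{if }z\notin S,\end{cases}
\qquad c:=e_z+\gamma\sum_{H\in\mathcal H}e_H .
\]
Then $\ip{w_S}{w_S}=\ip{w_S}{c}=1$, and $t:=\ip cc=1+q^r$. Adjacent vertices share no point and lie in no common hyperplane, so $\ip{w_S}{w_T}=0$ for $S\sim T$. The vectors $w_S-c/t$ therefore have squared length $1-1/t$ and inner product $-1/t$ on edges. After normalization the latter becomes $-1/(t-1)=-\theta$. This coloring is constant on the star of $z$, which has more than one vertex because $r\ge2$.
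\end{proof}

\section{General frameworks}\label{sec:general}

In this section $G$ is any tensegrity graph on $N$ vertices, with adjacency matrix $A$ and least eigenvalue $\tau$, and $P$ is the framework matrix of $G(\p)$. We write $i\simeq j$ if $i=j$ or $i\sim j$. The proofs follow the trace argument of \cite{LV,GRRSV}. The saving here is small: an explicit formula replaces the factorization lemma of~\cite{GRRSV}. It uses the Moore--Penrose inverse $P^+$, for which $\im P^+=\im P\tp$, and $PP^+$ and $P^+P$ are the orthogonal projectors onto $\im P$ and $\im P\tp$. These properties show that
\begin{equation}\label{eq:bij}
R\mapsto PRP\tp\qquad\text{and}\qquad X\mapsto P^+X(P^+)\tp
\end{equation}
are mutually inverse maps between the symmetric $R$ with $\im R\subseteq\im P\tp$ and the symmetric $X$ with $\im X\subseteq\im P$.

\subsection{Dominated frameworks}

\begin{defn}
A \emph{spherical stress matrix} for $G(\p)$ is a psd matrix $Z$ with $\Ker Z=\im P$ that is nonnegative on struts, nonpositive on cables, and zero at all pairs $i\not\simeq j$.
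\end{defn}

\begin{theorem}[{\cite[Theorem 2.3]{GRRSV}}]\label{thm:dom}
Let $Z$ be a spherical stress matrix for $G(\p)$. Then $G(\p)$ dominates $G(\uu)$ if and only if $\gram(\uu)=P(I+R)P\tp$ for a symmetric $R$ such that
\begin{itemize}
\item[(a)] $\im R\subseteq\im P\tp$;
\item[(b)] $p_i\tp Rp_j=0$ for $i=j$, on bars, and on all edges with $Z_{ij}\ne0$;
\item[(c)] $p_i\tp Rp_j$ is nonnegative on cables and nonpositive on struts.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (b) and (c) give domination by definition. Conversely, let $Q$ be the framework matrix of a dominated framework, and put $X:=QQ\tp-PP\tp$. No product $Z_{ij}X_{ij}$ is positive, and their sum is $\tr(Q\tp ZQ)\ge0$. So they all vanish and $ZQ=0$. Then $\im X\subseteq\Ker Z=\im P$, and by \eqref{eq:bij} the matrix $R:=P^+X(P^+)\tp$ satisfies (a) and $p_i\tp Rp_j=X_{ij}$. This gives (b) and (c).
\end{proof}

\subsection{Least eigenvalue frameworks}

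Now suppose that $G$ has no cables and that $\im P=\Ker(A-\tau I)$. Let $\mathcal R$ be the space of symmetric $R$ with $\im R\subseteq\im P\tp$ and $p_i\tp Rp_j=0$ for $i\simeq j$. The matrix $A-\tau I$ is a spherical stress matrix that is nonzero on every edge. By Theorem~\ref{thm:dom}, the Gram matrices of the dominated frameworks are exactly the psd matrices of the form
\begin{equation}\label{eq:all}
P(I+R)P\tp,\qquad R\in\mathcal R.
\end{equation}

\begin{corollary}[{\cite[Theorem 3.4 and Proposition 3.8]{GRRSV}}]
Under these assumptions the following are equivalent:
\begin{itemize}
\item[(i)] $G(\p)$ is universally completable;
\item[(ii)] $\mathcal R=\{0\}$;
\item[(iii)] $A-\tau I$ has the Strong Arnold Property, that is, $X=0$ is the only symmetric matrix with $(A-\tau I)X=0$ and $X_{ij}=0$ for $i\simeq j$.
\end{itemize}
\end{corollary}

\begin{proof}
The maps \eqref{eq:bij} show that (ii) and (iii) are equivalent, and (ii) implies (i) by \eqref{eq:all}. If $0\ne R\in\mathcal R$, then for small $\varepsilon>0$ the matrix $P(I+\varepsilon R)P\tp$ is psd and differs from $PP\tp$, so (i) fails.
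\end{proof}

A graph is \emph{$1$-walk-regular} if every power of $A$ is constant on the diagonal and constant on the edges.

\begin{corollary}[{\cite[Theorem 4.9]{GRRSV}}]
Let $G$ be $1$-walk-regular with valency $k\ge1$, and let the $d$ columns of $P$ be an orthonormal basis of $\Ker(A-\tau I)$. A vector coloring $\uu$ of $G$ is optimal if and only if $\gram(\uu)=\frac Nd\,P(I+R)P\tp$ for some $R\in\mathcal R$.
\end{corollary}

\begin{proof}
The spectral projector $PP\tp$ is a polynomial in $A$, so it is constant on the diagonal and constant on the edges. Since $\tr(PP\tp)=d$ and $\tr(APP\tp)=\tau d$, the constants are $d/N$ and $\tau d/(Nk)$. Thus $\sqrt{N/d}\,\p$ is a strict vector coloring with inner product $\tau/k<0$ on the edges. Make every edge a strut. The vector colorings at least as good as this one are then the frameworks it dominates, and by \eqref{eq:all} these are the ones with the stated Gram matrices. They all have inner product $\tau/k$ on every edge, so they are precisely the optimal colorings.
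\end{proof}

\section{Concluding remarks}

We proved the universal completability of the Kneser and $q$-Kneser frameworks by computing the inner products between points and vertices. Inner products between two points, which the matrix $R$ encodes in the original proof, were never needed. The step that avoids them is not special to Kneser graphs: an eigenvector of a graph with nonzero eigenvalue is determined by its entries outside any independent set. It may therefore be useful for other graphs whose least eigenspace is spanned by centered indicator vectors of independent sets. We also showed that $qK_{2r:r}$ is not uniquely vector colorable for $r\ge2$. The conjecture in~\cite{UVC2} further asserts that these graphs are cores, and we have not addressed that part.

\end{document}
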